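\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sg}{\sigma}
\newcommand{\ap}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Conjugacy among iterated exchanged braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10, Secondary 20F36, 57K20}

\begin{abstract}
Let $b_m$, $m\in\bZ$, be the braids obtained by iterating a non-degenerate
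exchange move. For all but at most $20$ values of $m$ we determine every
$b_{m'}$ conjugate to $b_m$: there is none with $m'\ne m$, unless the move has
an evident symmetry, which pairs $b_m$ with $b_{\mu-m}$ for a fixed $\mu$. In
particular no conjugacy class occurs more than $20$ times, whatever the braid
and the number of strands. For hyperbolic links satisfying a condition on
linking numbers, no class occurs more than twice.
\end{abstract}

\maketitle

\section{Introduction}

Every oriented link is the closure of a braid, and conjugate elements of the
braid group $B_n$ have the same closure. A single link may nevertheless have
infinitely many conjugacy classes of $n$-braid representations. Birman and
Menasco \cite{BM} traced this to the \emph{exchange move}: up to conjugacy and
exchange moves, only finitely many $n$-braids close to a given link.

We study which of the braids produced by this move are conjugate to each other.
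Throughout, $n\ge4$. Write $B_{[i,j]}=\langle\sg_i,\dots,\sg_{j-1}\rangle$ for
the group of braids on strands $i$ to $j$, and $\tau$ for the full twist on
strands $2$ to $n-1$. An exchange move on $b\in B_n$ is given by a
factorization $b=\ap\bt$ with $\ap\in B_{[1,n-1]}$ and $\bt\in B_{[2,n]}$. Its
iterates are the braids
\[
b_m=\ap\,\tau^m\bt\,\tau^{-m},\qquad m\in\bZ,
\]
all of which have the same closure. If $\ap$ or $\bt$ commutes with $\tau$, then
all $b_m$ are conjugate. Otherwise the move is called \emph{non-degenerate}.

A non-degenerate move can still give conjugate braids for an evident reason.
Let $*$ be the automorphism $\sg_i\mapsto\sg_{n-i}$ of $B_n$. For $\mu\in\bZ$,
call the move \emph{$\mu$-symmetric} if there are $\gm,\gm'\in B_{[2,n-1]}$ with
\begin{equation}\label{sym}
\bt^*=\gm^{-1}\ap\,\gm',\qquad \ap^*=\gm'^{-1}\tau^{\mu}\bt\,\tau^{-\mu}\gm .
\end{equation}
Then $b_m$ is conjugate to $b_{\mu-m}$ for every $m$. Our main result says that
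this accounts for all conjugacies, apart from a universally bounded number.

\begin{thm}\label{main}
For every non-degenerate exchange move there is a set $X\subset\bZ$, contained
in the union of two intervals of ten consecutive integers each, with the
following property. If $m\notin X$ and $m'\ne m$ is any integer, then $b_m$ and
$b_{m'}$ are conjugate if and only if the move is $(m+m')$-symmetric. The move
is $\mu$-symmetric for at most one $\mu$.
\end{thm}

Let $\pi(b)$ denote the permutation of $b$.

\begin{cor}\label{count}
For a non-degenerate exchange move, no conjugacy class contains $b_m$ for more
than $20$ values of $m$, and any $N$ values of $m$ give at least $(N-20)/2$
conjugacy classes. They give at least $N-20$ classes if the move is not
symmetric for any $\mu$, in particular if $\pi(b)$ fixes exactly one of $1$
and~$n$.
\end{cor}

Shinjo and Stoimenow \cite{SS} proved that the $b_m$ fall into infinitely many
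conjugacy classes when $\pi(b)$ fixes neither $1$ nor $n$; see also \cite{SS2}.
They used the Conway polynomial of the closed braid together with its axis, and
for knots their proof shows that a class occurs at most twice. Ito \cite{Ito}
obtained infinitely many classes for every non-degenerate move, by proving that
the entropies of the $b_m$ are unbounded. His argument gives no uniform bound
on repetitions, and does not say which $b_m$ are conjugate.

Following Stoimenow \cite{St}, call the move \emph{subsymmetric} if there is a
$\mu$ such that $b_m$ and $b_{m'}$, for $m\ne m'$, are conjugate only when
$m+m'=\mu$. Using the Burau matrix, he proved subsymmetry under generic
conditions on linking numbers, provided that $\pi(b)$ does not fix both $1$
and $n$. Theorem \ref{main} has no condition on the permutation or on linking
numbers. Outside $X$ it also says more than subsymmetry, since a single
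conjugacy forces \eqref{sym}.

The set $X$ cannot be omitted from Theorem \ref{main}, and two intervals are
needed (Example \ref{sporadic}). One would still expect every non-degenerate
move to be subsymmetric, so that the first bound in Corollary \ref{count}
should be $2$. We do not prove this in general. By a different argument we
obtain it in the cases below. For a component $K$ of the closure $\hat b$, let
$\nu(K)$ be the number of indices among $2,\dots,n-1$ in the corresponding
cycle of $\pi(b)$. Call $K$ an \emph{edge component} if its cycle contains $1$
or~$n$.

\begin{thm}\label{hyp}
A non-degenerate exchange move is subsymmetric in each of the following cases.
\begin{enumerate}
\item[(a)] The link $\hat b$ is hyperbolic, and there is no edge component $K$
and integer $l$ such that $\nu(K')=l\cdot\lk(K,K')$ for all components
$K'\ne K$.
\item[(b)] The only fixed point of $\pi(b)$ is $1$, and deleting the first
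strand of $b$ leaves a pseudo-Anosov braid.
\item[(c)] $n=4$.
\end{enumerate}
\end{thm}

Case (a) applies to pure braids, and allows all linking numbers to vanish
(Example \ref{pure}). Case (c) is an easy consequence of the homomorphism
$B_4\to B_3$, which Murasugi and Thomas \cite{MT} already used to detect
non-conjugate braids.

The proof of Theorem \ref{main} uses a periodic sequence of curves and arcs in
the punctured plane. The curves are those considered by Ito \cite{Ito}. We show
that a braid conjugating $b_{m'}$ to $b_m$ has to respect these sequences. For
this we measure twisting by a variant of the annular projection of Masur and
Minsky \cite{MM}.

\section{Preliminaries}

\subsection{Braids, curves and rays}

Let $S=\bC\setminus\{1,\dots,n\}$, regarded as a sphere with the additional
puncture $\infty$, and fix a complete hyperbolic metric of finite area on $S$.
A \emph{curve} is a simple closed geodesic. A \emph{ray} is a simple geodesic
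from $\infty$ to one of the punctures $1,\dots,n$, called its \emph{endpoint}.
We identify curves and rays with their isotopy classes. Two of them \emph{miss}
each other if they are disjoint, and \emph{cross} if they meet transversally.
The number $i(y,z)$ of crossing points is minimal in the isotopy classes. It is
even when $y$ and $z$ are both curves. See \cite{FM} for background.

Let $\Dl\in B_n$ be the half twist, so that $f^*=\Dl f\Dl^{-1}$. The quotient
$B_n/\langle\Dl^2\rangle$ is the group of orientation-preserving mapping
classes of $S$ fixing $\infty$. Thus $B_n$ acts, on the left, on curves and
rays. Let $\ell$ and $r$ be the rays isotopic to the real intervals
$(-\infty,1)$ and $(n,\infty)$. Let $c$ be the round curve enclosing
$2,\dots,n-1$. Then $B_{[1,n-1]}$ fixes $r$, $B_{[2,n]}$ fixes $\ell$, $\Dl$
interchanges $\ell$ and $r$, and $\tau$ is the Dehn twist along $c$. Cutting $S$
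along $\ell\cup r$ leaves a punctured disk with boundary parallel to $c$, so
\begin{equation}\label{stab}
\{f\in B_n: f\ell=\ell,\ fr=r\}=B_{[2,n-1]}\cdot\langle\Dl^2\rangle .
\end{equation}

A curve is called a \emph{middle curve} if it encloses exactly $n-2$ of the
punctures $1,\dots,n$. Its outside is a disk with three punctures, one of which
is $\infty$.

\begin{lem}\label{chords}
Let $d\ne e$ be middle curves, and let $x$ be a ray missing both. Then $d$
crosses $e$, and every ray $z\ne x$ missing $d$ satisfies
\[
i(z,e)\ge\tfrac12\,i(d,e).
\]
Equality holds if $z$ misses $x$ and has a different endpoint. In particular,
two distinct rays cannot both miss two distinct middle curves.
\end{lem}

\begin{proof}
Suppose $d$ and $e$ are disjoint. They are not nested, since they are not
isotopic. So they enclose disjoint sets of punctures, neither containing the
endpoint of $x$. This gives $2(n-2)\le n-1$, contrary to $n\ge4$.

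Let $Y$ be the outside of $d$. Then $e\cap Y$ consists of $\frac12 i(d,e)$
chords, none of them boundary-parallel. Each chord misses $x$. It therefore
cuts $Y$ into a twice punctured disk containing $x$ and a once punctured disk.
The first of these contains no ray other than $x$, so $z$ meets every chord.

Finally, $Y$ cut along $x$ is a pair of pants. It contains only one isotopy
class of essential simple arcs with both ends on $d$, the ends being free to
slide. If $z$ misses $x$ and ends at the third puncture, this class has a
representative meeting $z$ once. The chords are parallel copies of it, so $e$
can be isotoped to meet $z$ in $\frac12i(d,e)$ points.
\end{proof}

\subsection{Exchange moves}

By a \emph{pair} we mean $(\ap,\bt)\in B_{[1,n-1]}\times B_{[2,n]}$ with
$\ap c\ne c$ and $\bt c\ne c$. A braid commutes with $\tau$ exactly when it
fixes $c$, so pairs are the same as non-degenerate exchange moves. Put
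$\bt_m=\tau^m\bt\tau^{-m}$, so that $b_m=\ap\bt_m$. Moving braids on the middle
strands from one factor to the other defines an equivalence relation on pairs,
\[
(\ap,\bt)\approx(\gm^{-1}\ap\gm',\ \gm'^{-1}\bt\gm),
\qquad \gm,\gm'\in B_{[2,n-1]} .
\]
Condition \eqref{sym} then reads $(\bt^*,\ap^*)\approx(\ap,\bt_\mu)$. Note that
$\gm$ and $\gm'$ fix $c$ and commute with $\tau$.

\begin{lem}\label{free}
If $(\ap,\bt_m)\approx(\ap,\bt_{m'})$, then $m=m'$.
\end{lem}

\begin{proof}
Let $\ap=\gm^{-1}\ap\gm'$ and $\bt_{m'}=\gm'^{-1}\bt_m\gm$. Put $d=\bt^{-1}c$
and $e=\ap c$. Both curves cross $c$, by Lemma \ref{chords} applied with the
rays $\ell$ and $r$. The first equation gives $\gm e=e$. The inverse of the
second, applied to $c$, gives $\gm d=\tau^{m-m'}d$. Hence for all $k$
\[
i(\tau^{k(m-m')}d,\,e)=i(\gm^kd,\,\gm^ke)=i(d,e).
\]
On the other hand $i(\tau^Nd,e)\ge|N|\,i(c,d)\,i(c,e)-i(d,e)$ for all $N$
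\cite[Proposition 3.4]{FM}. So $m=m'$.
\end{proof}

\subsection{Chains}

\begin{dfn}
A \emph{chain} for $f\in B_n$ is a sequence $(x_k,c_k)_{k\in\bZ}$ of rays $x_k$
and middle curves $c_k$ such that, for all $k$,
\begin{enumerate}
\item $x_k$ and $x_{k+1}$ are disjoint, have different endpoints, and miss $c_k$;
\item $c_k\ne c_{k+1}$;
\item $fx_k=x_{k+2}$ and $fc_k=c_{k+2}$.
\end{enumerate}
The \emph{triples} of the chain are the $(x_{k-1},x_k,x_{k+1})$.
\end{dfn}

Shifting all indices by the same integer gives again a chain. By Lemma
\ref{chords}, the curve $c_k$ is determined by $x_k$ and $x_{k+1}$, the curves
$c_{k-1}$ and $c_k$ cross, and $x_k$ is the only ray missing both of them. The
same lemma gives
\begin{equation}\label{weight}
\omega_k:=\tfrac12\,i(c_{k-1},c_k)=i(x_{k-1},c_k)=i(c_{k-1},x_{k+1})\ge1 .
\end{equation}
We call $\omega_k$ the \emph{weight} of the triple $(x_{k-1},x_k,x_{k+1})$. It
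depends only on the $B_n$-orbit of the triple, and $\omega_{k+2}=\omega_k$.

A pair $(\ap,\bt)$ defines a chain for $\ap\bt$ by $x_0=\ell$, $x_1=r$,
$c_0=c$, $c_1=\ap c$ and condition (3). Indeed $x_2=\ap\bt\ell=\ap\ell$, so
$(x_1,x_2,c_1)$ is the image of $(r,\ell,c)$ under $\ap$. Let $E_m$ be the
chain of the pair $(\ap,\bt_m)$. In it,
\begin{equation}\label{Em}
\begin{aligned}
(x_{-1},x_0,x_1,x_2)&=(\tau^m\bt^{-1}r,\ \ell,\ r,\ \ap\ell),\\
(c_{-1},c_0,c_1,c_2)&=(\tau^m\bt^{-1}c,\ c,\ \ap c,\ \ap\tau^m\bt c).
\end{aligned}
\end{equation}
Since $\tau$ fixes $\ell$ and $r$, \emph{the $B_n$-orbits of the triples of
$E_m$ do not depend on~$m$.}

\begin{lem}\label{recover}
Let $(\ap,\bt)$ and $(\ap',\bt')$ be pairs, with chains $(x_k,c_k)$ and
$(x'_k,c'_k)$. Suppose that $g\ap'\bt'g^{-1}=\ap\bt$ and $gx'_k=x_{k+p}$ for
all $k$. Then $(\ap',\bt')\approx(\ap,\bt)$ if $p$ is even, and
$(\bt'^*,\ap'^*)\approx(\ap,\bt)$ if $p$ is odd.
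\end{lem}

\begin{proof}
Let $p$ be even. Multiplying $g$ on the left by a power of $\ap\bt$, we may
assume $p=0$. Then $g$ fixes $\ell$ and $r$. By \eqref{stab} and the centrality
of $\Dl^2$, we may assume $g=\gm\in B_{[2,n-1]}$. From $\gm x'_2=x_2$ we see
that $\gm'=\ap^{-1}\gm\ap'$ fixes $\ell$. It also lies in $B_{[1,n-1]}$, which
fixes $r$ and contains no non-trivial power of $\Dl^2$. Thus
$\gm'\in B_{[2,n-1]}$ by \eqref{stab}. We obtain $\ap'=\gm^{-1}\ap\gm'$, and
then $\bt'=\gm'^{-1}\bt\gm$.

Let $p$ be odd. The braid $h=\ap'\Dl^{-1}$ satisfies
$h\,\bt'^*\ap'^*h^{-1}=\ap'\bt'$, $h\ell=x'_1$ and $hr=x'_2$. So it carries the
chain of $(\bt'^*,\ap'^*)$ to that of $(\ap',\bt')$, with a shift by one. Now
apply the even case to $gh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
By Theorem \ref{main}, a conjugacy class containing some $b_m$ with $m\notin X$
occurs for at most two indices, and for only one if the move is not symmetric.
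Any other class occurs only for indices in $X$, and $|X|\le20$. This gives the
bounds.

The permutation $\pi(b)$ fixes $1$ exactly when $\pi(\ap)$ does, and fixes $n$
exactly when $\pi(\bt)$ does. For a symmetric move these two conditions are
equivalent, by \eqref{sym}.
\end{proof}

The main step toward Theorem \ref{main} is the following proposition, which is
proved in the next two sections.

\begin{pro}\label{key}
For every pair $(\ap,\bt)$ there is a set $X$, contained in the union of two
intervals of ten consecutive integers each, with the following property. If
$m\notin X$, $m'\in\bZ$ and $gb_{m'}g^{-1}=b_m$, then $g$ carries $E_{m'}$ to
$E_m$, up to a shift of indices.
\end{pro}

\begin{proof}[Proof of Theorem \ref{main}]
If \eqref{sym} holds, then $b_m$ is conjugate to
\[
b_m^*=\ap^*\tau^m\bt^*\tau^{-m}
=\gm'^{-1}\,\tau^\mu\bt\,\tau^{m-\mu}\ap\,\tau^{-m}\,\gm',
\]
and hence to $b_{\mu-m}$. By Lemma \ref{free}, \eqref{sym} holds for at most
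one $\mu$.

Conversely, take $X$ from Proposition \ref{key}. Let $b_m$ and $b_{m'}$ be
conjugate, with $m\notin X$ and $m'\ne m$. Then Lemma \ref{recover} applies to
$(\ap,\bt_m)$ and $(\ap,\bt_{m'})$. An even shift is excluded by Lemma
\ref{free}. So there are $\gm,\gm'\in B_{[2,n-1]}$ with
\[
\tau^{m'}\bt^*\tau^{-m'}=\gm^{-1}\ap\gm',\qquad \ap^*=\gm'^{-1}\bt_m\gm .
\]
This is \eqref{sym} for $\mu=m+m'$ and the braids $\gm\tau^{m'}$,
$\gm'\tau^{m'}$.
\end{proof}

\section{Twisting around a curve}

Let $d$ be a curve. Fix a lift $\tilde d$ to the hyperbolic plane, and a
generator $\theta$ of its stabilizer in the deck group. The endpoints of
$\tilde d$ divide the circle at infinity into two open intervals. Call another
lift of $d$ \emph{adjacent} to $\tilde d$ if no third lift separates the two.
Each adjacent lift cuts off a closed subinterval of one of the two intervals.
These subintervals are pairwise disjoint, because distinct lifts of $d$ are
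disjoint and have no common endpoint.

Collapse each subinterval to a point. We obtain two lines, and we identify each
with $\bR$ so that $\theta$ acts by adding $1$. A geodesic crossing $\tilde d$
now has \emph{coordinates} $(s^-,s^+)\in\bR^2$, given by its endpoints. The
purpose of collapsing is the following property.
\begin{equation}\label{same}
\parbox{0.85\textwidth}{If two geodesics cross $\tilde d$, and both cross one
further lift of $d$, then their coordinates on the side of that lift agree.}
\end{equation}
Indeed, both then cross the same adjacent lift.

\begin{dfn}
Let $y$ be a curve or a ray crossing $d$. A \emph{track of $y$ at $d$} is the
class in $\bR^2/\bZ(1,1)$ of the coordinates of a lift of $y$ crossing
$\tilde d$. The \emph{distance} of two tracks is
\[
\dl(s,t)=\big\lceil\max(s^--t^-,\,s^+-t^+)\big\rceil-
\big\lfloor\min(s^--t^-,\,s^+-t^+)\big\rfloor .
\]
\end{dfn}

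This is a metric with integer values, since ceiling and maximum are
subadditive, while floor and minimum are superadditive. For $s\ne t$ there are
exactly $\dl(s,t)-1$ integers $k$ strictly between $s^--t^-$ and $s^+-t^+$.
Suppose that $\tilde y$ and $\tilde z$ have coordinates $s$ and $t$. Then for
each such $k$, the geodesics $\tilde y$ and $\theta^k\tilde z$ cross, and their
coordinates differ on both sides.

The distance depends only on the order of the two lines and the action of
$\theta$. A lift of a homeomorphism of $S$ extends to the circle at infinity.
Hence a braid $f$ maps the tracks at $d$ isometrically to the tracks at $fd$,
taking those of $y$ to those of $fy$.

In the next lemma, part (2) is a form of the usual estimate of intersection
numbers by twisting. Part (3) is a form of Behrstock's inequality \cite{Be}. It
is modeled on Leininger's elementary proof of that inequality (see \cite{Ma}),
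and on the sharper version in \cite{BBFS}, whose conclusion is an exact
equality.

\begin{lem}\label{tracks}
Let $y$ and $z$ be curves or rays crossing $d$, and consider their tracks
at~$d$.
\begin{enumerate}
\item If $y$ and $z$ are disjoint or equal, then every track of $y$ is within
distance $1$ of every track of $z$.
\item If every track of $y$ has distance at least $2$ from every track of $z$,
then $i(y,z)\ge i(y,d)\,i(d,z)$.
\item Suppose that $z$ is a curve, and that some track of $y$ has distance at
least $3$ from some track of $z$. Then $y$ crosses $z$, and $y$ and $d$ have a
common track at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Two tracks at distance at least $2$ yield crossing lifts.

(2) The lifts of $y$ crossing $\tilde d$ form $i(y,d)$ orbits under $\theta$,
and those of $z$ form $i(d,z)$ orbits. For each choice of one orbit of either
kind, take representatives $\tilde y,\tilde z$ which cross, and whose
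coordinates differ on both sides. By \eqref{same}, $\tilde d$ is the only lift
of $d$ crossed by both. So a deck transformation taking one such
$(\tilde y,\tilde z)$ to another preserves $\tilde d$, and is a power of
$\theta$. Different choices of orbits therefore give different points of
$y\cap z$.

(3) There are lifts $\tilde y$ and $\tilde z$ crossing $\tilde d$ such that
$\tilde y$ crosses both $\tilde z$ and $\theta\tilde z$. Since $i(d,z)\ge2$,
some further lift $\tilde z'$ of $z$ crosses $\tilde d$ between $\tilde z$ and
$\theta\tilde z$, and thus separates them. Then $\tilde y$ and $\tilde d$ both
cross $\tilde z'$, and on each side of it they cross a common lift of $z$.
Apply \eqref{same} at $\tilde z'$.
\end{proof}

\begin{dfn}
Two curves $y,z$ crossing $d$ are \emph{far apart at $d$} if each track of
either curve has distance at least $5$ from some track of the other.
\end{dfn}

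In that case every track of $y$ has distance at least $4$ from every track of
$z$, by Lemma \ref{tracks}(1).

\begin{lem}\label{window}
Let $y,z$ be curves crossing $c$. The integers $m$ for which $y$ and $\tau^mz$
are not far apart at $c$ lie in an interval of ten consecutive integers.
\end{lem}

\begin{proof}
Represent $\tau$ by a twist supported in a thin collar of $c$. The complement
of the lifted collars has two components next to $\tilde c$, and their limit
sets map onto our two lines. A suitable lift of $\tau$ is the identity on one
component and equals $\theta^{\pm1}$ on the other. So $\tau$ acts on tracks by
$(s^-,s^+)\mapsto(s^-,s^+\pm1)$. It follows that
$\dl(\tau^mt,\tau^{m'}t)=|m-m'|$ for every track $t$.

Let $m$ be an integer as in the statement. Then either some track of $y$ is
within distance $4$ of all tracks of $\tau^mz$, or some track of $\tau^mz$ is
within distance $4$ of all tracks of $y$. Let $m'$ be another such integer. In
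each of the four combinations of cases, we can choose tracks $s,s'$ of $y$ and
$t,t'$ of $z$ with
\[
\dl(s,\tau^mt)\le4,\qquad \dl(s',\tau^{m'}t')\le4,
\qquad\text{and}\quad s=s'\ \text{ or }\ t=t'.
\]
Hence $|m-m'|\le4+\dl(s,s')+4+\dl(t,t')\le9$.
\end{proof}

\section{Proof of Proposition \ref{key}}

Call a chain \emph{twisted} if $c_{k-1}$ and $c_{k+1}$ are far apart at $c_k$
for every $k$. By periodicity it is enough to check this for $k=0,1$. By
\eqref{Em}, the chain $E_m$ is twisted exactly when $\ap c$ and
$\tau^m\bt^{-1}c$ are far apart at $c$, and so are $\ap^{-1}c$ and
$\tau^m\bt c$. Let
\[
X=\{m\in\bZ: E_m\text{ is not twisted}\}.
\]
By Lemma \ref{window}, this set has the required form.

Suppose $gb_{m'}g^{-1}=b_m$. Then $gE_{m'}$ is a chain for $b_m$, and its
triples lie in the same $B_n$-orbits as those of $E_m$. So it remains to prove
the following.

\begin{pro}\label{unique}
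Let $E=(x_k,c_k)$ be a twisted chain for $f$. Let $E'=(x'_k,c'_k)$ be any chain
for $f$, each of whose triples lies in the $B_n$-orbit of a triple of $E$. Then
$E'=E$ up to a shift of indices.
\end{pro}

We first describe the position of an arbitrary ray relative to $E$. Let $P_k$
and $Q_k$ be the sets of tracks at $c_k$ of $c_{k-1}$ and $c_{k+1}$,
respectively. Every element of $P_k$ has distance at least $4$ from every
element of $Q_k$.

For a ray $y$, write $y\succ k$ if $y$ crosses $c_k$ and one of its tracks has
distance at least $3$ from some element of $P_k$. Write $y\prec k$ if the same
holds with $Q_k$ in place of $P_k$. Some element of $P_k$ has distance at least
$5$ from some element of $Q_k$. So a ray crossing $c_k$ satisfies at least one
of the two relations. Note also that $y\succ k$ is equivalent to $fy\succ k+2$,
and likewise for $\prec$.

\begin{lem}\label{position}
Let $y$ be a ray.
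\begin{enumerate}
\item If $y\succ k$, then $y$ has a track in $Q_{k-1}$. If $y\prec k$, then $y$
has a track in $P_{k+1}$.
\item The relation $y\succ k$ fails for all sufficiently large $k$, and
$y\prec k$ fails for all sufficiently negative $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Lemma \ref{tracks}(3) with $d=c_k$ and $z=c_{k\mp1}$.

For (2), let $y\succ k+1$. Then $y$ has a track in $Q_k$. Hence all its tracks
at $c_k$ have distance at least $3$ from all elements of $P_k$. Thus
$y\succ k$, and Lemma \ref{tracks}(2) gives
\[
i(y,c_{k-1})\ge i(y,c_k)\,i(c_k,c_{k-1})\ge2\,i(y,c_k)>0 .
\]
If $y\succ k$ held for arbitrarily large $k$, it would hold for all $k$. The
numbers $i(y,c_k)$, $k\ge0$, would then form an infinite strictly decreasing
sequence of positive integers. The argument for $\prec$ is the same.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unique}]
Write $\omega_k$ and $\omega'_k$ for the weights \eqref{weight} of $E$ and
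$E'$. By assumption, each $\omega'_k$ equals $\omega_0$ or $\omega_1$. We use
Lemma \ref{tracks}(1) without further mention.

\smallskip
\emph{Step 1. Some $x'_j$ misses some $c_k$.}

Suppose that every $x'_j$ crosses every $c_k$. Then each $x'_j$ satisfies
$x'_j\prec0$ or $x'_j\succ0$. Apply Lemma \ref{position}(2) to $x'_0$. By
periodicity, $x'_{2j}\prec0$ for sufficiently negative $j$, and $x'_{2j}\succ0$
for sufficiently large $j$. So there is a $j$ with $x'_j\prec0$ and
$x'_{j+1}\succ0$. The latter relation means that $x'_{j+3}\succ2$.

By Lemma \ref{position}(1), $x'_j$ has a track in $P_1$ and $x'_{j+3}$ has a
track in $Q_1$. The rays $x'_j,\dots,x'_{j+3}$ all cross $c_1$, and consecutive
ones are disjoint. So these two tracks have distance at most $3$, a
contradiction.

\smallskip
\emph{Step 2. If $x'_j$ misses $c_k$, then $x'_j$ equals $x_k$ or $x_{k+1}$.}

After shifting indices, let $j=k=0$. Suppose that $y=x'_0$ misses $c_0$ and
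differs from $x_0$ and $x_1$. Then $fy=x'_2$ misses $c_2$ and differs from
$x_2$. Lemma \ref{chords} gives
\[
i(y,c_1)\ge\omega_1,\qquad i(fy,c_1)\ge\omega_2=\omega_0 .
\]
Choose $s\in P_1$ and $t\in Q_1$ with $\dl(s,t)\ge5$. At $c_1$, all tracks of
$y$ are within distance $1$ of $s$, and all tracks of $fy$ are within distance
$1$ of $t$. So every track of $y$ has distance at least $3$ from every track of
$fy$. The ray $x'_1$ is disjoint from both $y$ and $fy$, and must therefore
miss $c_1$.

The curves $c'_0$ and $c'_1$ miss $y$ and $fy$, respectively, so both differ
from $c_1$. They also miss $x'_1$, so both cross $c_1$ by Lemma \ref{chords}.
At $c_1$, the tracks of $c'_1$ have distance at least $2$ from those of $y$,
and the tracks of $c'_0$ have distance at least $2$ from those of $fy$. By
\eqref{weight} and Lemma \ref{tracks}(2),
\begin{align*}
\omega'_1&=i(y,c'_1)\ge i(y,c_1)\,i(c_1,c'_1)\ge2\omega_1,\\
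\omega'_1&=i(c'_0,fy)\ge i(c'_0,c_1)\,i(c_1,fy)\ge2\omega_0 .
\end{align*}
This contradicts $\omega'_1\in\{\omega_0,\omega_1\}$.

\smallskip
\emph{Step 3. The chains coincide.}

By the first two steps, we can shift indices so that $x'_1=x_1$. Then all rays
with odd index agree. It suffices to show that $y=x'_0$ equals $x_0$, so
suppose that it does not.

The ray $y$ is disjoint from $x_{-1}$ and $x_1$. By Step 2 it crosses $c_{-1}$
and $c_0$, and so $fy$ crosses $c_1$. The ray $x_{-1}$ crosses $c_0$, and
misses both $y$ and $c_{-1}$. Hence at $c_0$ every track of $y$ is within
distance $2$ of every element of $P_0$. Each element of $Q_0$ has distance at
least $5$ from some element of $P_0$. This proves the first of the following
two statements. The second follows in the same way, using the ray $x_3$, which
crosses $c_1$ and misses both $fy$ and $c_2$.
\begin{enumerate}
\item[(i)] Every track of $y$ at $c_0$ has distance at least $3$ from every
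element of $Q_0$.
\item[(ii)] Every track of $fy$ at $c_1$ has distance at least $3$ from every
element of $P_1$.
\end{enumerate}
In particular $y\prec0$ and $fy\succ1$, and Lemma \ref{position}(1) gives:
\begin{enumerate}
\item[(iii)] $y$ has a track in $P_1$, and $fy$ has a track in $Q_0$.
\end{enumerate}
We show that the triple $(y,x_1,fy)$ of $E'$ lies neither in the orbit of
$(x_{-1},x_0,x_1)$ nor in that of $(x_0,x_1,x_2)$. This will contradict the
assumption.

By (i)--(iii), at each of $c_0$ and $c_1$ the rays $y$ and $fy$ have tracks at
distance at least $3$. So a ray missing both $y$ and $fy$ misses $c_0$ and
$c_1$, and is equal to $x_1$. In contrast, the two distinct rays $x_0$ and $y$
miss both $x_{-1}$ and $x_1$. This excludes the first orbit.

The curve $c'_1$ misses $fy$, so it differs from $c_0$ and $c_1$. It also
misses $x_1$, so it crosses $c_0$ and $c_1$ by Lemma \ref{chords}. At $c_0$,
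its tracks have distance at least $2$ from those of $y$, by (i) and (iii). At
$c_1$, its tracks have distance at least $2$ from those of $c_0$, by (ii).
Applying Lemma \ref{tracks}(2) twice, we find
\[
\omega'_1=i(y,c'_1)\ge i(y,c_0)\,i(c_0,c'_1)
\ge i(c_0,c_1)\,i(c_1,c'_1)\ge4\omega_1 .
\]
This excludes the second orbit.
\end{proof}

Proposition \ref{key} and Theorem \ref{main} are now proved.

\section{The remaining values of $m$}

In this section we prove Theorem \ref{hyp}. We keep all but one component of
the union of $\hat b_m$ and its axis fixed, and follow the homotopy class of the
last component as $m$ varies. The resulting trace depends on $m$ in the same way
as the trace of the Burau matrix; compare \cite{St}.

\begin{lem}\label{trace}
Let $u,v,w\in SL_2(\bC)$, with $w$ parabolic or loxodromic. Suppose that
neither $u$ nor $v$ fixes a fixed point of $w$ on the Riemann sphere, and put
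$F(m)=\tr(uw^mvw^{-m})$. Then there is a $\mu$ such that $F(m)=F(m')$ and
$m\ne m'$ imply $m+m'=\mu$.
\end{lem}

\begin{proof}
If $w$ is parabolic, we may assume
$w=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $F$ is a
quadratic polynomial with leading coefficient $-u_{21}v_{21}\ne0$.

Otherwise we may assume $w=\mathrm{diag}(\lambda,\lambda^{-1})$ with
$|\lambda|\ne1$. The off-diagonal entries of $u$ and $v$ are then non-zero, and
\[
F(m)-F(m')=(\lambda^{2m}-\lambda^{2m'})
\big(u_{21}v_{12}-u_{12}v_{21}\lambda^{-2(m+m')}\big).
\]
The second factor vanishes for at most one value of $m+m'$.
\end{proof}

\begin{lem}\label{mostow}
Let $\Lambda\subset S^3$ be a hyperbolic link, and let
$u,v,w\in\pi_1(S^3\setminus\Lambda)$, where $w$ commutes with neither $u$ nor
$v$. Let $J_m\subset S^3\setminus\Lambda$ be knots freely homotopic to
$uw^mvw^{-m}$. Then there is a $\mu$ such that, for $m\ne m'$, an
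orientation-preserving homeomorphism of $(S^3,\Lambda)$ can take $J_m$ to
$J_{m'}$ only if $m+m'=\mu$.
\end{lem}

\begin{proof}
The holonomy representation lifts to $SL_2(\bC)$ \cite{Cu}. Its lifts differ by
homomorphisms $H_1(S^3\setminus\Lambda)\to\{\pm1\}$, and the meridians form a
basis of this homology group. So exactly one lift gives all meridians trace
$2$.

By Mostow--Prasad rigidity, an orientation-preserving homeomorphism of
$(S^3,\Lambda)$ changes the holonomy by a conjugation in $PSL_2(\bC)$. It also
takes meridians to meridians, so it preserves the traces of the chosen lift. In
a torsion-free Kleinian group, two elements with a common fixed point at
infinity commute. Hence Lemma \ref{trace} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $A$ be the braid axis. If $b_m$ and $b_{m'}$ are conjugate, then an
orientation-preserving homeomorphism of $S^3$ preserves $A$ and takes
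$\hat b_m$ to $\hat b_{m'}$.

\smallskip
(a) Use cylindrical coordinates $(\rho,\varphi,z)$ around $A$. Draw the closed
braids in $1<\rho<3$, with the $k$-th position at height $z=k$. Place $\ap$ and
$\bt$ in disjoint closed sectors $\varphi\in I_\ap$ and $\varphi\in I_\bt$. Let
$V$ be the union of
\begin{itemize}
\item the tube $\{1\le\rho\le3,\ 2-\frac14\le z\le n-1+\frac14\}$;
\item the two slabs $\{\rho\le3,\ |z-1|\le\frac14\}$ and
$\{\rho\le3,\ |z-n|\le\frac14\}$;
\item the two boxes $\{1\le\rho\le3,\ \varphi\in I_\ap,\ 1\le z\le2\}$ and
$\{1\le\rho\le3,\ \varphi\in I_\bt,\ n-1\le z\le n\}$.
\end{itemize}
Each slab, together with its box, adds a ball to the tube along a disk. So $V$
is an unknotted solid torus, and it contains all $\hat b_m$. A meridian $w$ of
$V$ generates the fundamental group of the complementary solid torus $V'$. We
take the base point in $V'$.

The axis meets $V$ in one vertical segment in each slab. Keeping the endpoints
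of such a segment fixed, push it radially into $\partial V$, in a direction
outside both sectors. This homotopy crosses $\hat b$ once, at an edge
component. Closing up the two segments by suitable paths in $V'$, we can
therefore write $A\simeq uv$ in $S^3\setminus\hat b$, where
\[
u\in\langle w\rangle\,\xi\,\langle w\rangle,\qquad
v\in\langle w\rangle\,\eta\,\langle w\rangle,
\]
and $\xi,\eta$ are meridians of edge components.

Two cross sections of the tube, taken between the sectors, cut $V$ into balls
$V_\ap$ and $V_\bt$. Twisting $m$ times along one of these disks and $-m$ times
along the other gives a homeomorphism $h_m$ of $V$. It takes $\hat b_m$ to
$\hat b$ and fixes $A\cap V$. On $\partial V$ it is isotopic to the identity,
by an isotopy turning the annulus $\partial V\cap V_\bt$ through $m$ full
turns. Use this isotopy in a collar to extend $h_m$ over $V'$.

The knot $h_m(A)$ differs from $A$ by $m$ turns along $w$ before it enters
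$V_\bt$, and $m$ opposite turns after it leaves. With a suitable orientation of
$w$, we get
\[
h_m(A)\simeq uw^mvw^{-m}\quad\text{in }S^3\setminus\hat b .
\]

Suppose that $w$ commutes with $u$ or $v$. Then it commutes with a meridian of
an edge component $K$. As $\hat b$ is hyperbolic, $w$ lies in a peripheral
subgroup of $K$. So there is an integer $l$ with
$\lk(w,K')=l\cdot\lk(K,K')$ for all $K'\ne K$. But $\lk(w,K')=\nu(K')$, up to a
sign independent of $K'$. This contradicts the assumption. Now apply Lemma
\ref{mostow} with $\Lambda=\hat b$ and $J_m=h_m(A)$.

\smallskip
(b) Let $H$ be the free group of pure braids that become trivial when the first
strand is deleted. Write $\ap=u\gm$ with $u\in H\cap B_{[1,n-1]}$ and
$\gm\in B_{[2,n-1]}$. Then $t=\gm\bt\in B_{[2,n]}$ is the braid left by
deleting the first strand of $b$. Let $\kappa\in H$ be the full twist on
strands $1$ to $n-1$, multiplied by $\tau^{-1}$. Since that full twist commutes
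with $u$ and $\tau$,
\begin{equation}\label{push}
\tau^{-m}b_m\tau^m=\kappa^mu\,\kappa^{-m}\,t .
\end{equation}

Let $\Lambda$ be the union of $A$ and the closure of the $(n-1)$-braid $t$. Its
complement is the mapping torus of $t$, which is hyperbolic by Thurston's
theorem \cite{Th}. By the Birman exact sequence, its fundamental group is
$H\rtimes\langle t\rangle\subset B_n$. Under this identification, the closure
$J_m$ of the first strand of \eqref{push} represents the element \eqref{push}
itself.

The element $\kappa$ does not commute with $u$, because $\tau$ does not commute
with $\ap$. Moreover, $\kappa$ is the product of opposite Dehn twists along $c$
and along a curve enclosing $n-1$ punctures. A braid commuting with $\kappa$
therefore fixes $c$, whereas $tc\ne c$. So $\kappa$ does not commute with $t$
either.

Finally, $J_m$ is the only component of the closed braid having linking number
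$1$ with $A$. A conjugacy between $b_m$ and $b_{m'}$ thus gives an
orientation-preserving homeomorphism of $(S^3,\Lambda)$ taking $J_m$ to
$J_{m'}$. Apply Lemma \ref{mostow}.

\smallskip
(c) Map $B_4$ to $SL_2(\bZ)$ by
\[
\sg_1,\sg_3\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad
\sg_2\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The image of $\tau=\sg_2^2$ is parabolic, with fixed point $\infty$. The kernel
of the induced map $B_{[1,3]}\to PSL_2(\bZ)$ is the center of $B_{[1,3]}$. If
the image of $\ap$ fixed $\infty$, then $\ap$ would be a power of $\sg_2$ times
an element of this center, and would commute with $\tau$. The same holds for
$\bt\in B_{[2,4]}$. So Lemma \ref{trace} applies to the traces of the images of
the $b_m$.
\end{proof}

\section{Examples and problems}

\begin{ex}
Let $\ap c\ne c$ and $\bt=\ap^*$; for instance, $b=\sg_1\sg_{n-1}$. The move is
$0$-symmetric, so $b_m$ is conjugate to $b_{-m}$. Thus the factor $\frac12$ in
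Corollary \ref{count} cannot be improved. By Theorem \ref{main}, for
$m\notin X$ no further $b_{m'}$ is conjugate to $b_m$.
\end{ex}

\begin{ex}\label{sporadic}
Let $\ap=\sg_1$ and $\bt=\sg_{n-1}^2\tau^s$, with $s\ne0$. This move is
non-degenerate. It is not symmetric, since $\pi(b)$ fixes $n$ but not $1$.
Nevertheless $b_s=\sg_1\tau^s\sg_{n-1}^2$ is conjugate to
\[
\sg_{n-1}^2\sg_1\tau^s=\sg_1\sg_{n-1}^2\tau^s=b_0 .
\]
Any set $X$ as in Theorem \ref{main} must therefore contain both $0$ and $s$.
So $X$ cannot be taken empty, nor inside one interval of bounded length.
\end{ex}

\begin{ex}\label{pure}
Let $b$ be a pure braid with hyperbolic closure. Then $\nu=1$ on the middle
strands, $\nu=0$ on the two edge strands, and the edge strands have linking
number zero with each other. By Theorem \ref{hyp}(a), a non-degenerate move on
$b$ is subsymmetric, except possibly when an edge strand has the same linking
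number, equal to $1$ or $-1$, with all middle strands. In particular it is
subsymmetric when all linking numbers vanish.
\end{ex}

Theorem \ref{main} shows that subsymmetry can fail only through a conjugacy
between $b_m$ and $b_{m'}$ with both indices in $X$. This leaves two questions.

\begin{prob}
Is every non-degenerate exchange move subsymmetric? In particular, can $b_m$
lie in one conjugacy class for three values of $m$?
\end{prob}

\begin{prob}
What is the least possible bound on $|X|$ in Theorem \ref{main}? By Example
\ref{sporadic}, it lies between $2$ and $20$.
\end{prob}

\end{document}
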